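\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ext}{Ext}
\def\lra{\longrightarrow}
\def\Q{\mathbb{Q}}
\def\m{\mathfrak{m}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Relations among Euler classes and the toral rank conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let a torus of rank $r$ act almost freely on a finite complex $X$. We bound the total rational Betti number of $X$ from below using only the relations among the Euler classes of the action. The bound is $2^r$ if there are at most $r+2$ relations. It is exponential in $r$ if there are at most $(3/2-\epsilon)r$ relations, or $O(r)$ relations of comparable degrees. It is $\exp(cr/(\ln r)^9)$ if there are polynomially many relations of comparable degrees. The toral rank conjecture in general is not proved.
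\end{abstract}
\maketitle

\section{Introduction}
The toral rank conjecture, due to Halperin \cite{Hal}, asserts that a finite complex $X$ with an almost free action of a torus $T$ of rank $r$ satisfies $\dim H^*(X,\Q)\geq 2^r$. It is a question about the space $Aut(X)$ of self-equivalences, because an action determines a map $BT\lra BAut(X)$. Block and Lazarev \cite{BL} expressed the rational homotopy groups of function spaces, and so of $Aut(X)$, through Andr\'e-Quillen cohomology. In their language an action is a deformation of the model of $X$ over the polynomial ring $H^*(BT,\Q)$. The conjecture asks how large $X$ must be if the cohomology of such a deformation is finite-dimensional.

The bounds in the literature which apply to all actions are linear in $r$, see \cite{AP} and \cite{Am}. Zoller \cite{Zol} obtained further bounds from Boij-S\"oderberg theory. Walker's proof \cite{Wal} of the total rank conjecture for modules gives $2^r$ under formality hypotheses, which were studied by Amann and Zoller \cite{AZ}. Walker's argument depends on an Euler characteristic, and it yields nothing when even and odd cohomology cancel. Indeed, Iyengar and Walker \cite{IW} showed that the bound $2^r$ fails for differential graded (dg) modules. In characteristic $2$ it holds, by a recent theorem of VandeBogert \cite{Van}.

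Our aim is to obtain exponential bounds which survive such cancellation. The hypotheses concern only the subring of $H^*(X/T,\Q)$ generated by the Euler classes, namely the number and degrees of its defining relations. These are measured by its Andr\'e-Quillen cohomology in the two lowest degrees. Nothing is assumed about the dimension of $X$, the formality or Euler characteristic of $X/T$, or the rest of $H^*(X/T,\Q)$.

Section 2 contains the algebra. We first compare a dg algebra with a Koszul complex, which handles a small number of relations of arbitrary degrees. We then use pure resolutions to show that the cohomology of a dg algebra of small rank cannot fall off abruptly. This handles a large number of relations of comparable degrees.

In Section 3 we pass to torus actions. The main result is Theorem \ref{main}. It falls short of the conjecture: it settles some cases, gives exponential or nearly exponential bounds in many more, and gives no new bound for an arbitrary action.

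\section{Finite differential graded algebras over a polynomial ring}
Let $R=\Q[t_1,\ldots,t_r]$, where $r\geq1$ and the $t_i$ have positive even degrees. Put $\m=(t_1,\ldots,t_r)$. Differentials raise degree by one, and $h(N)$ denotes the total dimension of the cohomology of $N$.

\begin{defi}
A \emph{finite $R$-algebra} is a commutative dg algebra $A$ in nonnegative degrees, together with a dg algebra map $R\lra A$, such that $0<h(A)<\infty$. Its \emph{rank} is $\beta(A)=h(A\otimes^{\mathbf L}_R\Q)$. Its \emph{ideal of relations} is the kernel $I$ of $R\lra H^*(A)$.
\end{defi}

We fix a finite $R$-algebra $A$ and write $\beta=\beta(A)$. The ideal $I$ is homogeneous and $\m$-primary, so it needs at least $r$ generators.

The derived tensor product is computed by $A\otimes\Lambda(x_1,\ldots,x_r)$ with $dx_i=t_i$. Its cohomology $W$ is therefore finite-dimensional and lies in nonnegative degrees. As a dg $R$-module, $A$ has a minimal semifree resolution
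\[F=R\otimes W\lra A,\qquad dF\subset \m F,\]
see \cite{AP} or \cite[Appendix A]{AZ}. By minimality, the differential of a generator involves only generators of smaller degree. In particular $\beta\geq2$, for otherwise $F$ would be zero or a shift of $R$.

\begin{lem}\label{upper}
For a dg $R$-module $N$ and an integer $n$ we have
\[h(F\otimes_RN)\leq\beta\, h(N),\qquad
\dim H^n(F\otimes_RN)\leq\beta\sup_i\dim H^i(N).\]
The first inequality also holds if $N$ is only $\mathbb Z/2$-graded.
\end{lem}
\begin{proof}
Order a homogeneous basis of $W$ by degree. This gives a filtration of $F\otimes_RN$ by subcomplexes with $\beta$ subquotients, each a shift of $N$. Now use the long exact sequences.
\end{proof}

For $g_1,\ldots,g_b\in R$, not necessarily homogeneous, let $K(g)=R\otimes\Lambda(y_1,\ldots,y_b)$ with $dy_i=g_i$ be the Koszul complex. We regard it as $\mathbb Z/2$-graded, and write $K(g)_\m$ for its localization.

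\begin{prop}\label{koszul}
If $g_1,\ldots,g_b\in I$, then
\[2^b\,h(A)\leq\beta\, h(K(g)_\m).\]
If the $g_i$ are homogeneous, then $H^n(A)$ embeds in $H^n(F\otimes_RK(g))$ for every $n$.
\end{prop}
\begin{proof}
Choose odd elements $a_i\in A$ with $da_i=g_i\cdot1$. The elements $y_i-a_i$ are cocycles of $A\otimes_RK(g)$, and they generate it freely as an exterior algebra over $A$. So its cohomology is a sum of $2^b$ copies of $H^*(A)$, one of which is the image of $H^*(A)$ itself.

Since $K(g)$ is a finite complex of free modules, $F\otimes_RK(g)$ has the same cohomology. This cohomology is killed by a power of $\m$, so localization at $\m$ does not change it. Apply Lemma \ref{upper} to $N=K(g)_\m$.
\end{proof}

\begin{rem}
The use of an action of a Koszul complex to bound ranks goes back to Buchsbaum and Eisenbud \cite{BE}; see also \cite{ABI}. Estimating the homology of a tensor product by the rank of one factor is a step in \cite{Wal}. It matters that $A$ is an algebra. The modules of \cite{IW} show that it is not enough for the $g_i$ to annihilate the cohomology.
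\end{rem}

\begin{theorem}\label{few}
Suppose that $I$ is generated by $r+k$ elements. Put $\ell=\dim R/I$ and $m=\lceil r/2\rceil$.
\begin{enumerate}
\item If $k\leq2$, then $\beta\geq2^r h(A)/\ell\geq2^r$.
\item For every $k$,
\[\beta\geq 2^{r-1}\binom{m-1+k}{k}^{-1}\frac{h(A)}{\ell}\geq2^{\lfloor r/2\rfloor-k}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
Note that $h(A)\geq\ell$, because $R/I\subset H^*(A)$. Let $f_1,\ldots,f_{r+k}$ generate $I$.

For (1), let $H_i$ be the Koszul homology of these elements. Since $I$ has grade $r$, we have $H_i=0$ for $i>k$ and $H_k\cong\Ext^r_R(R/I,R)$. Hence $H_0$ and $H_k$ both have length $\ell$. If $k>0$, the alternating sum of the lengths of the $H_i$ is zero. For these facts see \cite[\S\S1.6, 3.3, 4.7]{BH}. When $k\leq2$ they give $h(K(f))=2^k\ell$, and Proposition \ref{koszul} applies.

For (2) we work in the regular local ring $R_\m$. Its residue field is infinite, so $r$ general $\Q$-linear combinations $g_1,\ldots,g_r$ of the $f_i$ generate a reduction of $IR_\m$ \cite[Chapter 8]{HS}. The Brian\c con-Skoda theorem says that if an ideal $\mathfrak q$ of a regular local ring has $r$ generators, then the integral closure of $\mathfrak q^r$ lies in $\mathfrak q$ \cite[Chapter 13]{HS}. Therefore $I^rR_\m\subset(g)R_\m$.

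Put $B=R_\m/(g)$ and $J=IB$. The ring $B$ is an Artinian complete intersection, $J$ is generated by $k$ elements, and $J^r=0$. Thus $J^m$ is contained in its own annihilator. Since $B$ is Gorenstein, this annihilator has the same length as $B/J^m$. It follows that
\[\len B\leq2\len B/J^m=2\sum_{i=0}^{m-1}\len J^i/J^{i+1}\leq2\ell\binom{m-1+k}{k}.\]
In the last step we used that $J^i/J^{i+1}$ is generated over $R/I$ by the monomials of degree $i$ in the generators of $J$.

Now $K(g)_\m$ is a resolution of $B$, so Proposition \ref{koszul} gives $2^rh(A)\leq\beta\len B$. This is the first inequality. The second follows from $\binom{m-1+k}{k}\leq2^{m-1+k}$.
\end{proof}

We now turn to ideals with many generators, for which $R/I$ can be much smaller than any complete intersection mapping onto it. For the rest of this section $r\geq2$ and every $t_i$ has degree $2$. The \emph{weight} of a form is its degree as a polynomial. Put
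\[p=r-1,\qquad\theta=\frac8{15}.\]
For $n\geq0$ define
\[x(n)=\lfloor n/2\rfloor+p,\qquad \mu(n)=\dim H^n(A)\Big/\binom{x(n)}{p}.\]
The denominator is the number of monomials of weight $\lfloor n/2\rfloor$, so $\mu$ compares the cohomology of $A$ with $R$.

\begin{defi}
Let $j$ be a positive integer. A degree $n\geq0$ is \emph{$j$-large} if $\mu(n)\geq2\beta\theta^j$.
\end{defi}

We will need the existence theorem for pure resolutions of Eisenbud, Fl\o ystad and Weyman \cite{EFW}. For any integers $e_0<\cdots<e_p$ there is a nonzero graded module $M$ of finite length over $\Q[t_1,\ldots,t_p]$ whose minimal free resolution has, in homological degree $l$, exactly $a_l$ generators, all of weight $e_l$. By the Herzog-K\"uhl equations and the Huneke-Miller formula \cite[\S4.1]{BH},
\begin{equation}\label{HK}
a_l\prod_{l'\neq l}|e_l-e_{l'}|=p!\,\dim M\qquad(0\leq l\leq p).
\end{equation}

\begin{prop}\label{step}
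If $n$ is $j$-large and $j\leq p/16$, then there is a $5j$-large degree $n'$ with $x(n')\geq\frac65x(n)$.
\end{prop}
\begin{proof}
Write $c=\lfloor n/2\rfloor$ and $x=c+p$, so that $x\geq16j$. Set
\[\delta=\Big\lfloor\frac{x}{4j}\Big\rfloor,\qquad \gamma_i=(j+i)\delta\quad(1\leq i\leq j).\]
Then $\delta\geq4$, $j\delta\geq x/5$ and $\gamma_i\leq x/2$. Choose $M$ as above for the sequence
\[e_{j-i}=-\gamma_i\quad(1\leq i\leq j),\qquad e_j=0,\qquad e_{j+u}=c+u\quad(1\leq u\leq p-j).\]
Extending scalars gives a free resolution $P$ of the $R$-module $M[t_r]$. Each graded piece of this module has dimension at most $\dim M$. By Lemma \ref{upper}, each cohomology group of $F\otimes_RP$ has dimension at most $\beta\dim M$.

Filter $F\otimes_RP$ by the homological degree $l$ of $P$. The $l$th column of the first page of the spectral sequence is $H^*(A)^{a_l}$, and $H^{\nu}(A)^{a_l}$ sits in total degree $\nu+2e_l-l$. Differentials lower $l$ and raise the total degree by one.

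Consider the term $H^n(A)^{a_j}$ in column $j$. A differential which arrives there from column $j+u$ starts at cohomology of $A$ in degree $n-1-2c-u$. This degree is negative, so the differential is zero. A differential which leaves for column $j-i$ ends at cohomology of $A$ in degree
\[n_i=n+1+2\gamma_i-i.\]
Consequently
\begin{equation}\label{ss}
a_j\dim H^n(A)\leq\beta\dim M+\sum_{i=1}^ja_{j-i}\dim H^{n_i}(A).
\end{equation}
Directly from the definitions,
\begin{equation}\label{xi}
\tfrac65x\leq x+j\delta\leq x+\gamma_i-\tfrac i2\leq x(n_i)\leq x+\gamma_i.
\end{equation}

We divide \eqref{ss} by $a_j\binom xp$ and estimate the coefficients. For $p-j<u\leq p$ we have $c+u\geq15x/16$, and so $\gamma_i/(c+u)\leq\theta$. By \eqref{HK},
\[\frac{\dim M}{a_j\binom xp}=\frac{\gamma_1\cdots\gamma_j}{\prod_{u=p-j+1}^p(c+u)}\leq\theta^j.\]
In the same way,
\[\frac{a_{j-i}\binom{x+\gamma_i}{p}}{a_j\binom xp}
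=L_i\prod_{u=p-j+1}^p\frac{c+u+\gamma_i}{c+u}\leq L_i(1+\theta)^j,\]
where
\[L_i=\prod_{i'\neq i}\frac{\gamma_{i'}}{|\gamma_i-\gamma_{i'}|}
=\frac{\prod_{i'\neq i}(j+i')}{(i-1)!\,(j-i)!}
\leq\binom{2j}{j-1}\binom{j-1}{i-1}.\]
Hence $\sum_iL_i\leq8^j/2$. Since $8(1+\theta)=184/15<(15/8)^4=\theta^{-4}$, we obtain from \eqref{ss} and \eqref{xi} that
\[\mu(n)\leq\beta\theta^j+\tfrac12\theta^{-4j}\max_i\mu(n_i).\]
As $\mu(n)\geq2\beta\theta^j$, some $n_i$ satisfies $\mu(n_i)\geq2\beta\theta^{5j}$. By \eqref{xi} we may take $n'=n_i$.
\end{proof}

\begin{cor}\label{iterate}
Suppose that $I$ contains a regular sequence of $p$ forms of weight at most $D$. If $n$ is $j$-large, then
\[j\geq\frac p{16}\min\Big(1,\frac{x(n)}{2Dp}\Big)^9.\]
\end{cor}
\begin{proof}
Let $f$ be the regular sequence. The ring $R/(f)$ is Cohen-Macaulay of dimension one, so its Hilbert function is bounded by its multiplicity, which is at most $D^p$. Proposition \ref{koszul} and Lemma \ref{upper} give $\dim H^{\nu}(A)\leq\beta D^p$ for all $\nu$. Since $\binom xp\geq(x/p)^p$, we have $\mu(\nu)\leq2^{-p}\beta$ whenever $x(\nu)\geq2Dp$. Such a degree cannot be $j'$-large for any $j'\leq p$, because $\theta>1/2$.

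Suppose that the asserted inequality fails. Let $m\geq0$ be least with $(6/5)^mx(n)\geq2Dp$. By the preceding paragraph $m\geq1$. Since $5<(6/5)^9$,
\[5^{m-1}j\leq\Big(\frac{2Dp}{x(n)}\Big)^9j<\frac p{16}.\]
So Proposition \ref{step} can be applied $m$ times. It produces a $5^mj$-large degree $\nu$ with $x(\nu)\geq2Dp$ and $5^mj\leq p$. This is a contradiction.
\end{proof}

To use this corollary we need a large degree to start from. The subring $R/I$ of $H^*(A)$ supplies one.

\begin{theorem}\label{many}
There is an absolute constant $c_0>0$ with the following property. Suppose that $I$ is generated by $b$ forms of weight at least $d$, and contains a regular sequence of $r-1$ forms of weight at most $Kd$. Then
\[\ln\beta\geq\frac{c_0\,r}{\big(K\ln(3Kb/r)\big)^9}.\]
\end{theorem}
\begin{proof}
We have $K\geq1$ and $b\geq r$. Put
\[\lambda=\ln(3Kb/r)\geq1,\qquad\sigma=100\lambda,\qquad\kappa=(12K\sigma)^{-9},\qquad\tau=e^{-\sigma/d}.\]
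Define $E>0$ by $e^{-E}=(1-e^{-\sigma})^b$. We claim that
\begin{equation}\label{E}
E\leq2be^{-\sigma}\leq p\kappa/64.
\end{equation}
The first inequality holds because $e^{-\sigma}\leq1/2$. For the second, use $b/p\leq2b/r$ to get
\[\ln\big(128(b/p)(1200K\lambda)^9\big)\leq70+18\lambda\leq\sigma.\]

Passing from a finitely generated graded module to its quotient by a form of weight $w$ multiplies the value of the Hilbert series at $\tau$ by at least $1-\tau^w$. This is the elementary form of Fr\"oberg's inequality \cite{Fr}. Applying it to the generators of $I$ in turn, we find
\[\sum_{c\geq0}\dim(R/I)_c\,\tau^c\geq\frac{(1-\tau^d)^b}{(1-\tau)^r}=\frac{e^{-E}}{(1-\tau)^r},\]
where the subscript denotes weight. Set
\[\pi(c)=(1-\tau)^r\binom{c+p}{p}\tau^c,\qquad \phi(c)=\dim(R/I)_c\Big/\binom{c+p}{p}.\]
Then $\pi$ is a probability distribution, $\phi(c)\leq\min(1,\mu(2c))$, and $\sum_c\pi(c)\phi(c)\geq e^{-E}$.

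Small values of $c$ carry little mass. We have $1-\tau\leq\sigma/d$ and
\[\sum_{c\leq C}\binom{c+p}{p}=\binom{C+r}{r}\leq\Big(\frac{e(C+r)}{r}\Big)^r.\]
So the set of $c$ with $c+r\leq rd/(6\sigma)$ has mass at most $(e/6)^r<2^{-r}$. By \eqref{E} this is at most $e^{-E}/2$. Hence there is a $c\geq0$ with
\[c+r>\frac{rd}{6\sigma},\qquad \mu(2c)\geq\frac{e^{-E}}2.\]
For this $c$ we have $x(2c)=c+p\geq(c+r)p/r>pd/(6\sigma)$. The degree $2c$ is $j$-large for
\[j=\Big\lceil\frac{\ln(4\beta)+E}{\ln(15/8)}\Big\rceil\leq1+\frac85\big(\ln(4\beta)+E\big).\]
Corollary \ref{iterate}, with $D=Kd$, gives $j\geq p\kappa/16$. Together with \eqref{E} and $\beta\geq2$ this yields
\[7\ln\beta\geq1+\frac85\ln(4\beta)\geq\Big(\frac1{16}-\frac1{40}\Big)p\kappa.\]
Thus $\ln\beta\geq r\kappa/400$, which is the assertion with $c_0=1200^{-9}/400$.
\end{proof}

\begin{rem}
Boij-S\"oderberg theory was applied to lower bounds for Betti numbers by Erman \cite{Er}, and to torus actions by Zoller \cite{Zol}. Those papers decompose the Betti table of an ordinary module. Here we instead tensor a dg module with a pure resolution. Inequality \eqref{ss} contains no alternating sum, which is why even and odd cohomology cannot cancel in it. We have not tried to optimize the constants or the exponent $9$.
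\end{rem}

\section{Rational cohomology of spaces with a torus action}
Let $T$ be a torus of rank $r\geq2$, and let $X$ be a connected finite $T$-$CW$ complex with finite isotropy groups. All cohomology is rational. The Borel construction $X_T$ has the same cohomology as $X/T$, which is finite-dimensional \cite{AP}. The projection $X_T\lra BT$ induces a map
\[R=H^*(BT)=\Q[t_1,\ldots,t_r]\lra H^*(X/T).\]
The images of the $t_i$ are the \emph{Euler classes} of the action. We denote the kernel by $I_X$; it is also known as the Fadell-Husseini index.

Choosing cocycles for the Euler classes makes the Sullivan-de Rham algebra $A=A^*(X_T)$ a finite $R$-algebra with ideal of relations $I_X$. Up to homotopy, $X$ is a principal $T$-bundle over $X_T$. So $A\otimes\Lambda(x_1,\ldots,x_r)$ with $dx_i=t_i$ is a model for $X$ \cite[\S15]{FHT}, and
\begin{equation}\label{rank}
\beta(A)=\dim H^*(X).
\end{equation}

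\begin{theorem}\label{main}
Suppose that $I_X$ is generated by $b=r+k$ forms.
\begin{enumerate}
\item If $k\leq2$, then $\dim H^*(X)\geq2^r$.
\item For every $k$,
\[\dim H^*(X)\geq2^{r-1}\binom{\lceil r/2\rceil-1+k}{k}^{-1}\geq2^{\lfloor r/2\rfloor-k}.\]
\item If the largest degree of these forms is at most $K$ times the smallest, then
\[\dim H^*(X)\geq\exp\left(\frac{c_0\,r}{\big(K\ln(3Kb/r)\big)^9}\right).\]
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (2) follow from \eqref{rank} and Theorem \ref{few}.

For (3), let $D$ be the largest weight of the generators. The forms of weight $D$ in $I_X$ generate an $\m$-primary ideal. Hence $r$ general ones among them form a regular sequence, and Theorem \ref{many} applies.
\end{proof}

\begin{cor}\label{growth}
Fix $\epsilon>0$ and $C\geq1$. There is a constant $c=c(\epsilon,C)>0$ for which the following hold.
\begin{enumerate}
\item If $I_X$ has at most $(3/2-\epsilon)r$ generators, then $\dim H^*(X)\geq e^{cr}$.
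\item If $I_X$ is generated by at most $Cr$ forms whose degrees differ by a factor of at most $C$, then $\dim H^*(X)\geq e^{cr}$.
\item If $I_X$ is generated by at most $r^C$ forms whose degrees differ by a factor of at most $C$, then $\dim H^*(X)\geq \exp(cr/(\ln r)^9)$.
\end{enumerate}
Moreover, along any sequence of actions with $r\to\infty$ in which $I_X$ has $r+o(r)$ generators, $\dim H^*(X)\geq2^{r-o(r)}$.
\end{cor}
\begin{proof}
Part (1) follows from Theorem \ref{main}(2) for large $r$, and from $\dim H^*(X)\geq2$ for the remaining $r$. Parts (2) and (3) are cases of Theorem \ref{main}(3). For the last assertion, the binomial coefficient in Theorem \ref{main}(2) is $2^{o(r)}$ when $k=o(r)$.
\end{proof}

The Euler classes may satisfy many relations and still lie in a subring which has few. Our last result covers this situation.

Let $S$ be a finite-dimensional connected algebra in even degrees, presented as a quotient of a polynomial ring. Its \emph{complete intersection defect} is the minimal number of relations less the number of variables. The Jacobi-Zariski sequence identifies it with
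\[\dim D^1(S/\Q,\Q)-\dim D^0(S/\Q,\Q),\]
where $D^i$ is classical Andr\'e-Quillen cohomology, summed over all internal degrees. In particular it does not depend on the presentation.

\begin{theorem}\label{subring}
Suppose that the Euler classes lie in a graded subalgebra $S\subset H^{even}(X/T)$ of complete intersection defect at most $2$. Then
\[\dim H^*(X)\geq2^r\,\frac{\dim H^*(X/T)}{\dim S}\geq2^r.\]
If $\dim H^*(X)=2^r$, then $H^*(X/T)=S$.
\end{theorem}
\begin{proof}
Choose $s$ homogeneous classes of positive degree which, together with the Euler classes, generate $S$. Cocycles representing them make $A$ a finite algebra over $R'=R[z_1,\ldots,z_s]$. Its ideal of relations $I'$ has at most $r+s+2$ generators, and $R'/I'\cong S$.

Let $\beta'$ be the rank of $A$ over $R'$. The complex computing $\beta'$ is obtained from the one computing $\beta(A)$ by taking successively the mapping cones of $z_1,\ldots,z_s$. Each cone at most doubles the dimension of the cohomology, so $\beta'\leq2^s\dim H^*(X)$. On the other hand, Theorem \ref{few}(1) over $R'$ gives
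\[\beta'\geq2^{r+s}\dim H^*(X/T)/\dim S.\]
Both assertions follow.
\end{proof}

\begin{rem}
By Corollary \ref{growth}, consider a sequence of actions with $r\to\infty$ and $\ln\dim H^*(X)=o(r)$. It must have at least $(3/2-o(1))r$ relations. In addition, the number of relations divided by $r$ and the ratio of their extreme degrees cannot both stay bounded along a subsequence. Our methods do not exclude such sequences. The Koszul argument loses the factor $\len B/\dim(R/I)$, and the argument with pure resolutions uses a single grading, which cannot be adapted to relations of very different degrees.
\end{rem}

\end{document}
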